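\documentclass[nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{The giant component of a random chord diagram:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
chord diagram \sep crossing \sep giant component \sep sharp threshold

05C80 \sep 05A16 \sep 60C05
\end{keyword}

\begin{abstract}
Choose a chord diagram with $n$ chords and $m$ crossings uniformly at random, and let $m/(n\log n)\to c$. A theorem of Acan and Pittel asserts that, for $0<c<2/\pi^2$, with high probability one component has almost all the crossings and a positive fraction of the chords. For every $c>1/\pi^2$ we give a short first-moment proof of this conclusion, and we show that the component has almost all the chords as well. For $c<1/\pi^2$ we prove that the theorem is false: with high probability every component has $o(n)$ chords and $o(m)$ crossings. We also settle the case $c=1/\pi^2$. The conclusion holds if and only if $\pi^2m/n-\log n-3\log\log n\to\infty$.
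\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{chord diagram} with $n$ chords is a perfect matching of the points $1,\dots,2n$, drawn in this order around a circle. Its \emph{intersection graph} has one vertex for each chord and one edge for each crossing, that is, for each pair of chords whose endpoints alternate. By the components of a diagram we mean those of this graph.

The numbers $T_{n,m}$ of diagrams with $n$ chords and $m$ crossings were determined by Touchard~\cite{Touchard} and Riordan~\cite{Riordan}. Flajolet and Noy~\cite{FN} showed that a uniformly random diagram with $n$ chords has an asymptotically normal number of crossings, and that with high probability (whp), meaning with probability tending to $1$, it consists of one large component and a few isolated chords. Acan~\cite{Acan} gave an elementary proof of the second fact.

Acan and Pittel~\cite{AP} asked how many crossings are needed for a giant component when the diagram is uniform among those with $n$ chords and exactly $m$ crossings. Their main result \cite[Theorem~4.8]{AP} says that, if $m/(n\log n)\to c\in(0,2/\pi^2)$, then
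\begin{equation}\label{claim}
\begin{gathered}
\text{whp some component has $(1-o(1))m$ crossings}\\
\text{and a positive fraction of the $n$ chords.}
\end{gathered}
\end{equation}
The argument uses Jacobi's identity, Freiman's asymptotic formula, a study of the densest component, and Kreweras's enumeration of non-crossing partitions. We know of no other proof, and of no earlier correction.

That theorem cannot be proved as stated, because it is false for $c<1/\pi^2$. In this paper we give a short proof of \eqref{claim} in all the cases in which it is true, and we disprove it in the others. For every $c\in(0,\infty)$, we show that \eqref{claim} holds if and only if
\begin{equation}\label{threshold}
\pi^2m/n-\log n-3\log\log n\to\infty .
\end{equation}
Under \eqref{threshold} the giant component even has $(1-o(1))n$ chords. This includes all finite $c\ge 2/\pi^2$, which were left open in~\cite{AP}. For $c<1/\pi^2$, whp no component has more than $n^{(1+\pi^2c)/2+o(1)}$ chords. The complementary result of~\cite{AP}, that all components have size $O(\log n)$ when $m\le n/14$, is correct, and we include a proof for completeness.

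The idea is to count \emph{closed arcs}, the sets of consecutive points that are matched among themselves. The chords that lie in no closed arc of at most $n$ points all belong to one component, so Markov's inequality finishes the proof once the short closed arcs are shown to cover little of the circle. Acan~\cite[Theorem~3.2]{Acan} counted the same arcs in the model with no constraint on the crossings. To estimate their probabilities we turn the Touchard--Riordan formula into a Gaussian integral, a device of Flajolet and Noy~\cite{FN}. We also use two classical decompositions, both of which appear in~\cite{AP}: the coding of a diagram by a labeled Dyck word, and the removal of the component containing the point $1$. Apart from textbook facts, the Touchard--Riordan formula is the only result we quote.

Section~\ref{sec:count} estimates the number of large diagrams, and Section~\ref{sec:bounds} gives bounds that apply to small diagrams too. Section~\ref{sec:largest} contains the theorems and locates the error in~\cite{AP}. The proof of the existence of the giant component ends with Theorem~\ref{giant}. Some questions are collected in Section~\ref{sec:end}.

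\section{Counting diagrams with $O(n\log n)$ crossings}\label{sec:count}

Put $\rho=m/n$. Except in Lemma~\ref{code} and Theorem~\ref{sparse}, we assume that
\begin{equation}\label{range}
\rho\to\infty,\qquad \rho=O(\log n).
\end{equation}
We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The parameter that governs the transition is
\[
\lambda:=n^{1/2}\rho^{3/2}e^{-\pi^2\rho/2}.
\]
At $\rho=\pi^{-2}(\log n+3\log\log n)$ we have $\log\lambda=O(1)$, and the derivative of $\log\lambda$ in $\rho$ lies in $[-5,-3]$ for $\rho\ge1$. So \eqref{threshold} is equivalent to $\lambda\to0$.

Define $q$, $t$, $y$ and $\sigma$ by
\[
q=e^{-t}=\frac{m}{m+n},\qquad y=\frac{1-q}{4},\qquad \sigma=\frac{\sqrt n}{t},
\]
and note that $\rho\le 1/t\le\rho+1$. Give a diagram $D$ with $k$ chords and $j$ crossings the \emph{weight} $w(D)=y^kq^j$, and set
\[
w_{k,j}=T_{k,j}\,y^kq^j,\qquad a_k=\sum_j w_{k,j}.
\]
The empty diagram is allowed, so $a_0=1$. Let $G_1,G_2,\dots$ be independent random variables with $\pr(G_i=x)=(1-q)q^x$ for $x\ge0$. Their mean is $\rho$, and
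\begin{equation}\label{negbin}
p_{k,j}:=\pr(G_1+\dots+G_k=j)=\frac{k}{k+j}\binom{k+j}{k}(1-q)^kq^j .
\end{equation}

\begin{Theorem}[Touchard--Riordan \cite{Touchard,Riordan}]\label{TR}
For $k\ge0$, the polynomial $T_k(z)=\sum_jT_{k,j}z^j$ satisfies
\[
(1-z)^k\,T_k(z)=\sum_{r=-k}^{k}(-1)^r\binom{2k}{k+r}z^{r(r+1)/2}.
\]
\end{Theorem}

For $\operatorname{Re}\tau>0$, let $A_k(\tau)=4^{-k}(1-e^{-\tau})^k\,T_k(e^{-\tau})$. Then $A_k(t)=a_k$, and $|A_k(\tau)|\le1$ by Theorem~\ref{TR}.

\begin{Lemma}\label{integral}
With $g_\tau(u)=8\sqrt{2/\pi}\;e^{\tau/8}\,\tau^{-3/2}\,u\,e^{-2u^2/\tau}$, we have
\[
(2k+1)A_k(\tau)=\int_0^\infty g_\tau(u)\sin^{2k+1}u\,du .
\]
\end{Lemma}

\begin{proof}
Substitute
\[
e^{-\tau r(r+1)/2}=e^{\tau/8}\sqrt{\frac{2}{\pi\tau}}\int_{-\infty}^{\infty}e^{-2u^2/\tau}e^{\ii(2r+1)u}\,du
\]
into Theorem~\ref{TR}. Since $\sum_r(-1)^r\binom{2k}{k+r}e^{2\ii ru}=(2\sin u)^{2k}$, and odd functions integrate to zero, we get
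\[
A_k(\tau)=e^{\tau/8}\sqrt{\frac{2}{\pi\tau}}\int_{-\infty}^{\infty}e^{-2u^2/\tau}\cos u\,\sin^{2k}u\,du .
\]
Now integrate by parts.
\end{proof}

For $k$ of order $n$, this integral is concentrated near $u=\pi/2$, where
\begin{equation}\label{gamma}
\gamma:=g_t(\pi/2)\asymp t^{-3/2}e^{-\pi^2/(2t)}\asymp\lambda/\sqrt n .
\end{equation}
By \eqref{range}, $\gamma\ge n^{-O(1)}$.

\begin{Lemma}\label{local}
Uniformly for $n/16\le k\le 2n$ and all $j$,
\[
a_k\asymp\lambda/n^2,\qquad w_{k,j}=O(a_k/\sigma).
\]
If also $|j-k\rho|\le\sigma$, then $w_{k,j}\asymp a_k/\sigma$. In particular, $w_{n,m}\ge n^{-O(1)}$.
\end{Lemma}

\begin{proof}
Let $\delta=n^{-1/3}$ and $\tau=t+\ii s$ with $|s|\le\delta$. By \eqref{range}, $1/\tau=1/t+o(1)$. We split the integral in Lemma~\ref{integral} using the points $u_r=(2r+1)\pi/2$, $r\ge0$.

For $|u-u_0|\le\delta$ we have $g_\tau(u)\sim\gamma$ uniformly, and $\int_{-\delta}^{\delta}\cos^{2k+1}v\,dv\sim\sqrt{\pi/k}$. For $|u-u_r|\le\delta$ with $r\ge1$, we have $2u^2\operatorname{Re}(1/\tau)\ge(\pi^2/2+r)/t$, and so $g_\tau(u)=O(\gamma re^{-r/t})$. These intervals together contribute $o(\gamma/\sqrt k)$. Everywhere else $|\sin u|^{2k+1}\le e^{-k\delta^2}$, while $\int_0^\infty|g_\tau|=O(t^{-1/2})$, so the rest of the integral is smaller than every power of $n$. Hence
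\begin{equation}\label{flat}
A_k(t+\ii s)\sim a_k\sim\frac{\sqrt\pi}{2}\,\gamma\,k^{-3/2}\asymp\frac{\lambda}{n^2}\qquad\text{uniformly for }|s|\le\delta .
\end{equation}

Next let $\varphi(s)=(1-q)/(1-qe^{-\ii s})$. By Fourier inversion,
\[
w_{k,j}=\frac1{2\pi}\int_{-\pi}^{\pi}A_k(t+\ii s)\,\varphi(s)^ke^{\ii js}\,ds,\qquad
p_{k,j}=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(s)^ke^{\ii js}\,ds .
\]
For $|s|\le\pi$ and small $t$,
\[
|\varphi(s)|^{-2}=1+\frac{\sin^2(s/2)}{\sinh^2(t/2)}\ge1+\frac{s^2}{4t^2}.
\]
Therefore $\int_{-\pi}^{\pi}|\varphi|^k=O(1/\sigma)$. Also, since $|A_k|\le1$, the range $|s|>\delta$ contributes less than every power of $n$ to either integral. Now \eqref{flat} gives
\begin{equation}\label{llt}
w_{k,j}=a_k\bigl(p_{k,j}+o(1/\sigma)\bigr),\qquad p_{k,j}=O(1/\sigma).
\end{equation}

Finally, let $|j-k\rho|\le\sigma$. Then $k/(k+j)\asymp t$, and the binomial law with parameters $k+j$ and $1-q$ has mean $k+O(\sqrt n)$ and variance of order $n$. So \eqref{negbin} and Stirling's formula give $p_{k,j}\asymp t/\sqrt n=1/\sigma$.
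\end{proof}

\begin{Remark}
Taking $(k,j)=(n,m)$ in \eqref{flat} and \eqref{llt}, we find that
\[
T_{n,m}\sim C_n\binom{n+m-1}{m}\Bigl(\frac{2\pi}{t}\Bigr)^{3/2}e^{-\pi^2/(2t)},
\]
where $C_n$ is the $n$-th Catalan number. This agrees with \cite[Lemma~2.4]{AP}, and it holds without the restriction $m<(2/\pi^2)n\log n$ needed there.
\end{Remark}

\section{Bounds for the weights}\label{sec:bounds}

Read the points of a diagram with $k$ chords in increasing order. Each point opens or closes a chord, and the openings and closings form one of the $C_k$ Dyck words of length $2k$. The word determines the number $h_i$ of chords that are open just before the $i$-th closing. Let $x_i$ be the number of these chords that were opened later than the one being closed. The diagrams with a given word correspond bijectively to the vectors $x=(x_1,\dots,x_k)$ with $0\le x_i<h_i$.

Each crossing is counted in exactly one $x_i$, at whichever of its two chords closes first. So the number of crossings in a component is the sum of the $x_i$ over its chords, and
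\begin{equation}\label{product}
w(D)=4^{-k}\prod_{i=1}^k(1-q)q^{x_i}.
\end{equation}

\begin{Lemma}\label{code}
The following hold for all $n,m\ge1$.

$(i)$ For any set $E$, the diagrams with $k$ chords and $x\in E$ have total weight at most $C_k4^{-k}\,\pr\bigl((G_1,\dots,G_k)\in E\bigr)$. In particular, $Z:=\sum_{k\ge0}a_k\le2$.

$(ii)$ $\sum_j j\,w_{k,j}\le k\rho\,a_k$.
\end{Lemma}

\begin{proof}
Part $(i)$ follows from \eqref{product} and $\sum_kC_k4^{-k}=2$. For $(ii)$, choose a diagram with $k$ chords with probability proportional to its weight. Given its word, $x_i$ is distributed as $G_i$ conditioned on $G_i<h_i$, and so has mean at most $\rho$.
\end{proof}

\begin{Lemma}\label{mass}
$\displaystyle\sum_{k=1}^n(2k+1)a_k=O(t+\lambda)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{integral}, the sum is at most $\int_0^\infty g_t(u)\psi(u)\,du$, where
\[
\psi(u)=\sum_{k=1}^n|\sin u|^{2k+1}\le\min\Bigl\{n,\ \frac{|\sin u|^3}{\cos^2u}\Bigr\}.
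\]
On $[0,1]$ we have $\psi(u)=O(u^3)$, and $\int_0^\infty u^3g_t(u)\,du=O(t)$. On $[1,\pi/2-t]$ the integrand is $O(t^{-7/2}e^{-2/t})=O(t)$. For $u\ge\pi/2-t$ the function $e^ug_t(u)$ decreases and $g_t(\pi/2-t)=O(\gamma)$, so $g_t(u)=O(\gamma e^{-u})$. Since $\psi$ has period $\pi$ and integral $O(\sqrt n)$ over a period, this last range contributes $O(\gamma\sqrt n)$, which is $O(\lambda)$ by \eqref{gamma}.
\end{proof}

\section{The Largest Component}\label{sec:largest}

From now on the random diagram is uniform among those with $n$ chords and $m$ crossings. An \emph{arc} is a set of cyclically consecutive points. It is \emph{closed} if no chord joins it to its complement, and \emph{short} if it has at most $n$ points. A chord inside a closed arc crosses no chord outside it.

The endpoints of a component $H$ with $\nu$ chords cut the remaining points into $2\nu$ arcs, possibly empty, which we call the \emph{gaps} of $H$. Every gap is closed. Indeed, a chord joining two different gaps would cross no chord of $H$ and would have chords of $H$ on both sides, so $H$ would be disconnected.

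\begin{Theorem}\label{giant}
If $\lambda\to0$, then whp some component has $(1-o(1))n$ chords and $(1-o(1))m$ crossings.
\end{Theorem}

\begin{proof}
Call a chord \emph{covered} if it lies in a short closed arc. Suppose that two chords $e$ and $f$ are in different components. Then $f$ lies in a gap of the component of $e$. This gap and its complement are closed arcs, and one of them is short, so $e$ or $f$ is covered. Thus all the uncovered chords belong to a single component.

Let $U$ and $V$ be the number of chords and the number of crossings inside an arc, summed over all short closed arcs. At most $U$ chords are covered, and at most $V$ crossings involve a covered chord. So some component has at least $n-U$ chords and at least $m-V$ crossings.

For $1\le k\le n/2$ there are $2n$ arcs with $2k$ points. Each of them is closed and contains exactly $j$ crossings with probability
\begin{equation}\label{arc}
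\frac{T_{k,j}\,T_{n-k,m-j}}{T_{n,m}}=w_{k,j}\,\frac{w_{n-k,m-j}}{w_{n,m}}=O(w_{k,j}),
\end{equation}
by Lemma~\ref{local}. Hence, by Lemmas~\ref{code}$(ii)$ and~\ref{mass},
\[
\frac{\ex[U]}{n}+\frac{\ex[V]}{m}=O\Bigl(\sum_{k=1}^nk\,a_k\Bigr)=O(t+\lambda)\to0 .
\]
Markov's inequality completes the proof.
\end{proof}

We turn to the other side of the threshold. Here the point is that a large component has many gaps, and none of them may contain more than $n$ chords.

\begin{Theorem}\label{nogiant}
Whp every component has $O(n\log n/\lambda)$ chords. If $\lambda/\log n\to\infty$, then whp every component has $o(n)$ chords and $o(m)$ crossings.
\end{Theorem}

\begin{proof}
A nonempty diagram is obtained in exactly one way by choosing a connected diagram $H$, to be the component containing the point $1$, and inserting an arbitrary diagram after each of its endpoints. The weights of the pieces multiply. Writing $|H|$ for the number of chords of $H$, we get
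\begin{equation}\label{root}
\sum_Hw(H)\,Z^{2|H|}=Z-1\le1 .
\end{equation}
Let $Z_n=\sum_{k\le n}a_k$. The diagrams with $n$ chords and $|H|\ge r$ have total weight at most
\[
\sum_{|H|\ge r}w(H)\,Z_n^{2|H|}\le(Z_n/Z)^{2r}\le e^{-r(Z-Z_n)},
\]
by \eqref{root} and $Z\le2$. By Lemma~\ref{local}, $Z-Z_n\ge\sum_{n<k\le2n}a_k\ge b\lambda/n$ for a constant $b>0$. Rotational symmetry now gives
\[
\pr(\text{some component has at least $r$ chords})\le\frac{2n}{w_{n,m}}\,e^{-br\lambda/n}.
\]
Since $w_{n,m}\ge n^{-O(1)}$, this tends to zero for $r=\lceil Kn\log n/\lambda\rceil$ with a large constant $K$.

Suppose that $\lambda/\log n\to\infty$, so that $r=o(n)$, and fix $\eps>0$. If a component with at most $r$ chords has at least $\eps m$ crossings, then some $r$ of the $x_i$ have sum at least $\eps m$. We have $\ex[q^{-G_i/2}]=1+\sqrt q\le2$ and $tm\sim n$. So, by Lemma~\ref{code}$(i)$, this event has probability at most
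\[
\frac1{w_{n,m}}\binom nr2^r\,q^{\eps m/2}=e^{-\eps n/2+o(n)}\to0 .\qedhere
\]
\end{proof}

The next theorem covers the values of $\lambda$ between the last two.

\begin{Theorem}\label{window}
If $\lambda$ is bounded away from zero, then with probability bounded away from zero every component has at most $0.9\,m$ crossings.
\end{Theorem}

\begin{proof}
Let $X$ count the closed arcs whose numbers $k$ of chords and $j$ of crossings satisfy $n/8\le k\le n/4$ and $|j-k\rho|\le\sigma$. Each component lies inside or outside such an arc. So, if $X>0$, each component has at most $7m/8+\sigma\le0.9\,m$ crossings. For these $k$ and $j$, the probability in \eqref{arc} is of order $\lambda/(n^2\sigma)$ by Lemma~\ref{local}. Hence $\ex[X]\asymp\lambda$.

Now take two arcs $I$ and $J$ of the permitted lengths. If both are closed, then $I\setminus J$, $I\cap J$, $J\setminus I$ and the set of remaining points are each matched within themselves, and chords from different sets do not cross. Let the first three sets have $2k_1$, $2k_2$ and $2k_3$ points. Since $k_1+k_2+k_3\le n/2$, we see as in \eqref{arc} that $I$ and $J$ are both closed with probability $O(a_{k_1}a_{k_2}a_{k_3})$.

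Put $B=\sum_{n/16\le k\le n}a_k=O(\lambda/n)$. We count the pairs $(I,J)$ with given $k_1,k_2,k_3$ in three cases.
\begin{itemize}
\item If $k_2=0$, then $k_1,k_3\ge n/8$ and there are at most $4n^2$ pairs. The total contribution to $\ex[X^2]$ is $O(n^2B^2)=O(\lambda^2)$.
\item If $k_1=0$, then $k_2\ge n/8$ and there are $2n(2k_3+1)$ pairs. By Lemma~\ref{mass}, the contribution is $O(nB(1+\lambda))=O(\lambda+\lambda^2)$. The case $k_3=0$ is symmetric.
\item If all the $k_i$ are positive, there are at most $4n$ pairs. Since $k_1$ or $k_2$ is at least $n/16$, the contribution is $O(nBZ^2)=O(\lambda)$.
\end{itemize}
Thus $\ex[X^2]=O(\lambda^2)$, and $\pr(X>0)\ge\ex[X]^2/\ex[X^2]$ is bounded away from zero.
\end{proof}

\begin{Corollary}\label{main}
Let $m/(n\log n)\to c\in(0,\infty)$. Then \eqref{claim} holds if and only if \eqref{threshold} does, and in that case whp the component has $(1-o(1))n$ chords. In particular, \eqref{claim} holds for all $c>1/\pi^2$. For $c<1/\pi^2$, whp every component has at most $n^{(1+\pi^2c)/2+o(1)}$ chords and $o(m)$ crossings.
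\end{Corollary}

\begin{proof}
Condition \eqref{threshold} says that $\lambda\to0$. If it holds, apply Theorem~\ref{giant}. If it fails, apply Theorem~\ref{window} along a subsequence. The last assertion follows from Theorem~\ref{nogiant}, since $\lambda=n^{(1-\pi^2c)/2+o(1)}$.
\end{proof}

\begin{Remark}
Corollary~\ref{main} contradicts Theorems~4.7 and~4.8 of~\cite{AP} for $c<1/\pi^2$. Those theorems depend on the following step in the proof of \cite[Lemma~4.2]{AP}, which is reused in \cite[Lemma~4.4]{AP}. In the notation of that paper, the series $T_{\mu/\nu}(x,y)$ is bounded above by
\[
(1+o(1))\,\frac{2\sqrt{1-x^{\mu/\nu}}}{1+\sqrt{1-x^{\mu/\nu}}},
\]
and the argument needs this bound to be less than $1$. But the series has constant term $1$ and nonnegative coefficients. The discrepancy arises because the subtracted sum $\Sigma_2$ is defined over $j>0$ and is then evaluated with the term $j=0$ included.
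\end{Remark}

Lastly we reprove \cite[Theorem~4.9]{AP}. The first-moment bound and the padding of Dyck words below both follow~\cite{AP}, but no asymptotic formula for $T_{n,m}$ is needed.

\begin{Theorem}\label{sparse}
If $m\le n/14$, then whp every component has fewer than $r:=5\log n/\log(225/224)$ chords.
\end{Theorem}

\begin{proof}
We may assume that $m\ge1$, so $0<q\le1/15$. A connected diagram with $\nu$ chords has at least $\nu-1$ crossings, and the coding of Section~\ref{sec:bounds} gives $T_\nu(1/2)\le2^\nu C_\nu\le8^\nu$. Since $Z\le2$, the terms of \eqref{root} with $|H|=\nu$ add up to at most
\[
(1-q)^\nu(2q)^{\nu-1}T_\nu(1/2)\le8\bigl(16q(1-q)\bigr)^{\nu-1}\le8\,(224/225)^{\nu-1}.
\]
Summing over $\nu\ge r$ and over the $2n$ rotations, we see that the theorem fails with probability $O(n^{-4}/w_{n,m})$.

To bound $w_{n,m}$ from below, let $\ell=\lceil\log n\rceil$ and $k=n-\ell$. Consider the words made of $\ell$ openings, a Dyck word of length $2k$, and $\ell$ closings. They admit every $x$ with $x_i\le\ell$ for $i\le k$ and $x_i=0$ for $i>k$. By \eqref{product},
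\[
w_{n,m}\ge C_k4^{-k}\,y^\ell\,\bigl(p_{k,m}-nq^\ell\bigr).
\]
By \eqref{negbin}, $p_{i,m}/p_{i+1,m}\ge i/n$ for $i<n$, so $p_{k,m}\ge(1-o(1))p_{n,m}$. Stirling's formula gives $p_{n,m}\asymp m^{-1/2}\ge n^{-1/2}$, whereas $nq^\ell=o(1/n)$. Also $C_k4^{-k}\asymp n^{-3/2}$ and $y\ge7/30>e^{-3/2}$. Hence $1/w_{n,m}=O(n^{7/2})$, and the failure probability is $O(n^{-1/2})$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The giant component forms at $m\sim\pi^{-2}n\log n$, but we have not determined the size of the largest component below this point, nor its limit law when $\lambda$ tends to a positive constant. The bound in Theorem~\ref{nogiant} is probably not sharp. If diagrams with $n$ chords are sampled according to their weights, their components form a simply generated non-crossing partition in the sense of Kortchemski and Marzouk~\cite{KM}, with weights that depend on $n$. That description may help with both questions.

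We have also assumed throughout that $m=O(n\log n)$. Acan and Pittel expect a giant component for all larger $m$ as well. The combinatorial part of the proof of Theorem~\ref{giant} is valid for every $m$, so it would be enough to show that $\ex[U]=o(n)$ in that range.

\end{document}
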